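\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\bX}{\mathcal X}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Torus fibers of weighted projective planes]{Rigidity beyond orbifold Floer theory and the displaceable torus fibers of $\BP(1,2,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Lagrangian torus fibers of the weighted projective plane
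$\BP(1,2,m)$ are displaceable, completely when $m\equiv 3 \pmod 4$ and outside
a thin explicit triangle when $m\equiv 1\pmod 4$. For every odd $m\ge5$ there is
an open set of non-displaceable fibers whose Floer cohomology vanishes for all
bulk deformations by toric divisors and twisted sectors. The obstruction comes
from a ruling adapted to two disjoint tori, a double cover, and spectral
invariants of the equator of the two-sphere. We show that it is sharp by a
displacement construction which goes beyond probes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Non-displaceable torus fibers of toric manifolds are usually found as critical
points of a potential which counts holomorphic discs (\cite{CO}, \cite{FOOO}).
Cho and Poddar \cite{CP} extended this theory to toric orbifolds, where
orbi-discs enter through bulk deformation by twisted sectors. The freedom in the
bulk coefficients produces open sets of non-displaceable fibers, as does the
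quasimap theory of Wilson and Woodward \cite{WW}. Displaceable fibers are found
by the probes of McDuff \cite{Mc2}.

The two methods do not meet. Abreu, Borman and McDuff \cite{ABM} showed that open
sets of fibers are left undecided near many cyclic quotient singularities and in
weighted projective planes, and that their extended probes give nothing more in
these examples. For smooth toric surfaces they expressed the expectation that
fibers with vanishing invariants are displaceable, and Schmitz \cite{Sc} has since
displaced many such fibers by almost toric methods. For orbifolds, one would like
to know whether orbi-discs account for all of the rigidity, and if not, where the
true boundary lies.

We answer both questions for an infinite family of weighted projective planes.
Orbi-discs do not account for all of the rigidity. The boundary cuts through the
undecided region, along a line on which no two basic discs have the same area.

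To state the results, fix an odd integer $m\ge5$ and put $s=(m+1)/2$. Let
$\bX=\BP(1,2,m)$ have the moment triangle
$$P=\{(x,y)\mid \ell_1,\ell_2,\ell_3\ge0\},\qquad
\ell_1=y,\quad \ell_2=mx-2y,\quad \ell_3=1-x .$$
The vertex $(0,0)$ has isotropy $\Z/m$, the vertex $(1,m/2)$ has isotropy $\Z/2$,
and all other points are smooth. Consider the following subsets of $\Int P$:
\begin{align*}
\CF&=\{x\le \tfrac12,\ \tfrac s2x\le y\le (s-1)x\}\ \cup\
     \{\ell_2=\ell_3,\ y\ge(s-1)x\},\\
\CT&=\{x\le \tfrac12,\ y<\tfrac s2x,\ 4\ell_1\ge 2\ell_2+\ell_3\}.
\end{align*}
Floer theory detects the fibers over $\CF$. The set $\CT$ is a triangle attached
to $\CF$, with vertices $(\frac13,\frac s6)$, $(\frac12,\frac s4)$ and
$(\frac12,\frac s4-\frac1{16})$. Let $\CE$ be empty if $m\equiv3\pmod4$, and
otherwise let
$$\CE=\Big\{0<sx-2y\le \frac{x}{m+2},\ \ x\le\frac{m+2}{3m+2}\Big\}.$$

\begin{theorem}\label{thm:main}
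For $u\in\Int P\setminus\CE$, the fiber $L(u)$ is non-displaceable if and only if
$u\in\CF\cup\CT$. For $u\in\CT$, the bulk deformed Floer cohomology of $L(u)$
defined in \cite{CP} vanishes over the Novikov field for every deformation, and
none of the potentials of \cite{WW} has a critical point.
\end{theorem}

The rigidity in this theorem is the following inequality.

\begin{theorem}\label{thm:obs}
Let $u=(x,y)$ satisfy $x\le 1-x<y<\frac s2x$. If $L(u)$ is displaceable in $\bX$,
then $4\ell_1(u)<2\ell_2(u)+\ell_3(u)$.
\end{theorem}

Let us describe where it comes from. If $L'$ is a displaced copy of $L=L(u)$, we
build a ruling of a blow-up of $\bX$ in which $L$ and $L'$ fiber over disjoint
circles. The ruling has one fiber of multiplicity two. After a double cover, the
region between the tori becomes a sphere bundle over a pair of pants, whose
suitably normalized area is $\ell_2-2\ell_1$. A probe from the facet $\ell_1=0$
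in the direction $(0,1)$ displaces $L$ exactly when this number is positive. Over
a disc or an annulus the normalized area is always positive, but over a pair of
pants it may be negative. We prove that it exceeds $-\ell_3/2$, and we construct
displacements which approach this bound.

Rulings adapted to Lagrangian tori were constructed by neck stretching by
Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}, and for several tori in
\cite{CDR} and \cite{HK}. Our tori are not monotone, and the ruling has to respect
the singular points, so most of our work goes into excluding holomorphic planes
of small area. The orbi-disc index of \cite{CP} is used at this step. The relation
between fibrations over planar surfaces and products of conjugacy classes is due
to Entov \cite{En}. Our bound is a bound on the defect of the quasimorphism of
Entov and Polterovich \cite{EP}, obtained with an idea of Kislev and Shelukhin
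\cite{KS}. Related rigidity for unions of tori in $S^2\times S^2$ was found by Mak
and Smith \cite{MS} and by Polterovich and Shelukhin \cite{PS}. The displacement
construction combines probes with slit annuli of the kind used in symplectic
folding \cite{LM}.

As an illustration, take the line $x=\frac12$ in $\BP(1,2,7)$. The vertical probe
displaces the fibers with $y<\frac78$, and orbi-discs detect those with
$1\le y\le\frac32$. Theorem \ref{thm:main} says that the transition takes place at
$y=\frac{15}{16}$.

We do not decide the fibers over $\CE\setminus\CT$, nor, when $m=5$, all of those
over $\CE\cap\CT$. We also do not treat general weights; in particular the
undecided region of $\BP(1,3,5)$ is not settled here.

\medskip
{\bf Notation:}

All angles take values in $\R/\Z$, and $\omega=dx\wedge d\theta+dy\wedge d\varphi$
in action-angle coordinates. Thus $\ell_i(u)$ is the area of a basic disc.
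Displaceable always means displaceable by a Hamiltonian isotopy. Such an isotopy
fixes the two singular points, so after cutting off we may assume that it is
supported away from them. We write $\mu$ for the Maslov index, $T$ for the Novikov
variable and $\mathfrak v_T$ for the valuation.

\section{Potentials of $\BP(1,2,m)$}\label{sec:floer}
In this section, we record what Floer theory says about $\CF$ and $\CT$.

The facet normals are $b_1=(0,1)$, $b_2=(m,-2)$, $b_3=(-1,0)$. The minimal
resolution has three more rays,
$$\nu_0=(1,0),\qquad \nu_+=(s,-1),\qquad \nu_-=(s-1,-1),$$
and the cyclic order is $b_1,\nu_0,\nu_+,b_2,\nu_-,b_3$. The corresponding basic
orbi-discs have areas
$$\ell_0=x,\qquad \ell_+=sx-y=\tfrac12(\ell_2+\ell_0),\qquad
\ell_-=\tfrac12(\ell_2+\ell_3).$$

\begin{prop}[c.f. \cite{WW}, \cite{ABM}]\label{prop:F}
$L(u)$ is non-displaceable for $u\in\CF$.
\end{prop}
\begin{proof}
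By \cite[Section 4]{WW}, it suffices to find a relation
$\sum a_ib_i+\sum a_\nu\nu=0$ over the Novikov field with
$\mathfrak v_T(a_i)=\ell_i(u)$ for $i=1,2,3$ and
$\mathfrak v_T(a_\nu)\ge\ell_\nu(u)$ for $\nu=\nu_0,\nu_\pm$, since such a relation
is a critical point of one of their potentials. On the first part of $\CF$ we have
$\ell_0\le\ell_3$ and $\ell_0\le\ell_+\le\min(\ell_1,\ell_2)$, and we take
$$T^{\ell_1}(b_1+\nu_+-s\nu_0)+T^{\ell_2}(b_2-2\nu_++\nu_0)+T^{\ell_3}(b_3+\nu_0)=0.$$
On the second part $\ell_2=\ell_3=\ell_-<\ell_1$, and we take
$T^{\ell_2}(b_2+b_3-2\nu_-)+T^{\ell_1}(b_1+\nu_-+(s-1)b_3)=0$.
\end{proof}

\begin{prop}\label{prop:vanish}
For $u\in\CT$, no bulk deformed potential of \cite{CP} or \cite{WW} has a critical
point. Hence the Floer cohomology of \cite{CP} vanishes.
\end{prop}
\begin{proof}
On $\CT$ we have $\ell_0<\ell_1<\ell_+\le\ell_-$, and so also
$\ell_2=2\ell_+-\ell_0>\ell_1$. In either theory (see \cite[Section 12.3]{CP}), the
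potential is a sum of terms $cT^{\lambda}z^v$, where $v$ is a non-negative integer
combination of the six rays and $\lambda$ is at least the same combination of the
six areas. The term $T^{\ell_1}z^{b_1}$ occurs with non-zero coefficient, and every
other term involving $z_2$ has larger valuation. So the derivative in $z_2$ does not
vanish at any point with $\mathfrak v_T(z_1)=\mathfrak v_T(z_2)=0$. The Floer
cohomology is non-zero only at critical points (\cite[Section 12.3]{CP}).
\end{proof}

\section{Displacing torus fibers}\label{sec:disp}
Recall from \cite{Mc2} that a probe is a segment which starts in the interior of a
facet, in an integrally transverse direction, and that a fiber less than halfway
along a probe is displaceable. In this section, we displace fibers which lie beyond
the midpoint.

\subsection{Slit tori}
Consider any toric $4$-orbifold. Choose integral affine coordinates $(X,Y)$ in which
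a facet with label one lies on $Y=0$ and the polygon lies in $Y\ge0$. Let
$u=(c,\ell)$. Choose an affine function $r(X)$ of slope $\sigma$, integers $j,k$
such that
$$\sigma':=\sigma+1-j-k\in(0,1),$$
and a number $e<c$. Put
$$A(X)=\ell+k(X-c),\quad B(X)=\ell+j(X-c),\quad
H=e+\frac{c-e}{\sigma'},\quad W=H+c-e .$$

\begin{prop}\label{prop:slit}
Suppose that
\begin{enumerate}
\item the set $\{e\le X\le W,\ 0\le Y<r(X)\}$ lies in the polygon and meets its
boundary only in the interior of the facet $Y=0$,
\item $0<A<r$ and $0<B<r$ on $[e,W]$,
\item $A(e)+B(e)<r(e)$.
\end{enumerate}
Then $L(u)$ is displaceable.
\end{prop}

The condition for a probe is inequality (3) at $X=c$. Here it is needed only at
$X=e$.

\begin{proof}
We construct two disjoint tori, each Hamiltonian isotopic to $L(u)$. Lower $r$ by a
small constant, so that the hypotheses still hold and there is room above its graph.
Let $\theta,\varphi$ be the angles conjugate to $X,Y$. For small $\delta>0$ consider
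the arcs $I=[-\sigma'+2\delta,-2\delta]$ and $G=[-\delta,\delta]$ in $\R/\Z$. There
are numbers $H'$ and $W'$, tending to $H$ and $W$ as $\delta\to0$, for which we can
choose
\begin{itemize}
\item a smooth function $b:\R/\Z\to[e,H']$ with $\int b=c$, equal to $e$ outside $I$;
\item a smooth embedded essential circle $C$ in the $(X,\theta)$-cylinder, with
$\oint_CX\,d\theta=c$, contained in
$\{X=e\}\cup\{\theta\in G,\ e\le X\le H'\}\cup\{H'<X<W'\}$.
\end{itemize}
The circle $C$ follows $X=e$ except for a thin neck, which leads to a disc lying
above $H'$. Fix $\delta$ so small that (1) and (2) hold on a neighborhood of $[e,W']$.

The first torus is
$$L_1=\{X=b(\theta+j\varphi),\ Y=B(X)\}.$$
It is the graph of a closed one-form with periods $(c,\ell)$. Linear interpolation to
the constant form is an exact Lagrangian isotopy to $L(u)$.

For the second torus, let $\Gamma$ be a smooth convex closed curve of area one in the
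rectangle $0<\varphi<1$, $-\eta<t<1+\eta$, with $\eta$ small. The form
$(\sigma-kt)\,d\varphi$ has period $\pm k$ on $\Gamma$, so it has a primitive
$S:\Gamma\to\R/\Z$. Set
$$L_2=\{(\varphi,t)\in\Gamma,\ \ (X,\theta+S)\in C,\ \ Y=r(X)-tA(X)\}.$$
This is an embedded copy of $C\times\Gamma$, because $A>0$ and so $X,Y$ determine
$t$. With $\theta_0=\theta+S$, we have
$$X\,d\theta+Y\,d\varphi=X\,d\theta_0+(r(0)-tA(0))\,d\varphi$$
on $L_2$. Hence $L_2$ is Lagrangian, and deforming $C$ to the circle $X=c$ through
embedded circles with $\oint X\,d\theta=c$ gives an exact Lagrangian isotopy. The
final torus lies in the level $X=c$ and is invariant under rotation of $\theta$. It
projects to a simple closed curve of area $A(c)=\ell$ in the reduced disc. This curve
is Hamiltonian isotopic to the circle $Y=\ell$, and the isotopy lifts. So $L_2$ is
Hamiltonian isotopic to $L(u)$.

At a point of $L_1\cap L_2$ we would have $e\le X\le H'$ and $t=(r(X)-B(X))/A(X)$. By
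(2), $t\ge t_0$ for a constant $t_0\in(0,1)$ independent of $\eta$. By (3), $X=e$ would
give $t>1+\eta$ once $\eta$ is small. So $e<X\le H'$, which forces
$\theta+j\varphi\in I$ and $\theta+S\in G$. Therefore
\begin{equation}\label{eq:angle}
S-j\varphi\in[\delta,\sigma'-\delta]\pmod 1 .
\end{equation}
On the other hand $d(S-j\varphi)=(\sigma'-1)\,d\varphi+k(1-t)\,d\varphi$. As $\eta\to0$,
the curve $\Gamma$ tends to the boundary of the unit square, so the integral of
$|1-t|\,|d\varphi|$ over the arc $\Gamma\cap\{t\ge t_0\}$ tends to zero. For small
$\eta$ we may thus choose the constant in $S$ so that
$S-j\varphi\in(\sigma'-1-\delta,\delta)$ on this arc. This is incompatible with
\eqref{eq:angle}.
\end{proof}

\subsection{Displaceable fibers of $\BP(1,2,m)$}
\begin{prop}\label{prop:disp}
$L(u)$ is displaceable for $u=(x,y)\in\Int P\setminus(\CF\cup\CT\cup\CE)$.
\end{prop}
\begin{proof}
We divide the proof into three cases.

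\emph{Case 1: $y\ge(s-1)x$.} The direction $(1,s-1)$ is integrally transverse to the
facets $\ell_2=0$ and $\ell_3=0$. If $y>(s-1)x$, the line through $u$ in this direction
joins their interiors, and $u$ is not its midpoint since $u\notin\CF$. If $y=(s-1)x$,
then $x>\frac12$ and the probe from $\ell_3=0$ applies.

\emph{Case 2: $x\le\frac12$ and $y<(s-1)x$.} Since $u\notin\CF$, the number $d=sx-2y$ is
positive. Since $u\notin\CT$, we have $4d>3x-1$. If $s$ is odd, this inequality and
$u\notin\CE$ give $d>x/(m+2)$. If $d>x/2$, the vertical probe applies, so assume
$d\le x/2$.

Apply Proposition \ref{prop:slit} in the original coordinates, with $r=mX/2$,
$j=\lceil s/2\rceil$, $k=\lfloor s/2\rfloor$, and $e$ slightly smaller than $2d$. Then
$\sigma'=\frac12$ and $W=3x-2e<1$, which gives (1). Next
$A(e)+B(e)=se-d<(s-\frac12)e$, which is (3). Finally
$$A(e)\ge B(e)=je-\tfrac d2-(j-\tfrac s2)x .$$
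At $e=2d$ the right side equals $(s-\frac12)d$ for even $s$ and $\frac12((m+2)d-x)$ for
odd $s$, so it is positive. Since $0<k\le j<m/2$, condition (2) follows.

\emph{Case 3: $x>\frac12$ and $y<(s-1)x$.} Now we use the facet $\ell_3=0$, so that
$Y=1-x$, and take $j=k=0$. Suppose that $X$ vanishes at the origin and that another
facet lies on the graph of $r=1-X/n$, where $n>1$. Then $\sigma'=1-1/n$. For small $e>0$,
condition (3) holds because $2(1-x)<1$, and (2) holds if $W<nx$, that is, if
\begin{equation}\label{eq:range}
0<X(u)<\frac{n(n-1)}{2n-1}\,x .
\end{equation}
For an integer $n$ with $2\le n\le s-1$, take $X=nx-y$. The graph of $r$ is then the
line $y=0$, condition (1) holds, and \eqref{eq:range} says $n^2/(2n-1)<y/x<n$. These
intervals cover $\frac43<y/x<s-1$. The vertical probe covers $y/x<m/4$, which finishes
the proof for $m\ge7$. For $m=5$ we also use $X=y-x$ and the facet $\ell_2=0$, for which
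$n=\frac32$. This covers $1<y/x<\frac{11}8$, including the missing interval
$[\frac54,\frac43]$.
\end{proof}

\section{Symplectic fibrations and spectral invariants}\label{sec:fib}
In this section, we prove the inequality for sphere bundles mentioned in the
introduction.

\subsection{Spectral invariants of the equator}
Let $(S^2,\omega_0)$ have area $2h$ and let $C_0$ be an equator. Let $\mathcal G$ be the
product of $\R$ with the universal cover of $\mathrm{Ham}(S^2)$. A time dependent
Hamiltonian determines an element of $\mathcal G$, through its mean value and its flow.
We call an element \emph{positive} if it comes from a strictly positive Hamiltonian.

Let $\rho_+,\rho_-:\mathcal G\to\R$ be the spectral invariants of Leclercq and Zapolsky
\cite{LZ} for the fundamental class and the point class of $C_0$, with $\Z/2$
coefficients. In the quantum homology of $C_0$, the square of the point class is the
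fundamental class multiplied by the Novikov element of area $h$ (\cite{BC}). The
triangle inequality, duality, continuity and Lagrangian control properties of \cite{LZ}
give the following.
\begin{enumerate}
\item $\rho_+(fg)\le\rho_+(f)+\rho_+(g)$ and $\rho_+(g^2)\le2\rho_-(g)+h$.
\item $\rho_-(g^{-1})=-\rho_+(g)$.
\item $\rho_+(p^{-1})<0$ if $p$ is positive.
\item If $f$ comes from a Hamiltonian $H_t$ which is constant on $C_0$ for each $t$, then
$\rho_+(f)=\int H_t|_{C_0}\,dt$.
\end{enumerate}

\begin{lemma}[c.f. \cite{KS}]\label{lem:spec}
Let $f$ be as in (4), with $\rho_+(f)=\alpha$, and let $g$ be conjugate to $f$. Then
$\alpha\le\rho_+(g)\le\alpha+h/2$.
\end{lemma}
\begin{proof}
By (1) and (4), $n\rho_+(g)\ge\rho_+(g^n)\ge\rho_+(f^n)-O(1)=n\alpha-O(1)$, which gives
the lower bound. Applying this bound to $g^{-2}$, we get
$-2\alpha\le\rho_+(g^{-2})\le2\rho_-(g^{-1})+h=h-2\rho_+(g)$.
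\end{proof}

\subsection{Fibrations over planar surfaces}
Fix $0<a\le h$. Let $\Sigma$ be a compact connected planar surface, and let $N\to\Sigma$
be a smooth $S^2$-bundle with a symplectic form $\omega$ for which the fibers are
symplectic. Let $Z$ be a symplectic section meeting the fibers positively, and use it to
orient $\Sigma$. Suppose that over each boundary circle there is a Lagrangian torus,
disjoint from $Z$, which is a circle subbundle. We require that each of these circles
cuts its fiber into a disc of area $a$ meeting $Z$ and a disc of area $h$. For a section
$A$ with boundary on the tori, define
\begin{equation}\label{eq:Phi}
\Phi(A)=\omega(A)-\frac h2\,\mu(A)+(h-a)\,A\cdot Z,\qquad
\kappa(\Sigma)=\Phi(A)+h\,\chi(\Sigma).
\end{equation}
Two such sections differ by a combination of discs in the fibers, on which $\Phi$
vanishes. So $\kappa$ does not depend on $A$. It is additive when we cut along a circle
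carrying a torus of the same kind.

\begin{prop}\label{prop:kappa}
If $\Sigma$ is a disc or an annulus, then $\kappa(\Sigma)>0$. If $\Sigma$ is a pair of
pants, then $\kappa(\Sigma)>-h/2$.
\end{prop}
\begin{proof}
We first reduce to $a=h$. A neighborhood of $Z$ is symplectically a product
$Z\times D^2$. Add to $\omega$ the pull-back of a non-negative two-form on $D^2$ with
integral $h-a$ and small support. The result is symplectic, and remains so on the
fibers because they cross $Z$ positively. The fiber circles become equators, and
$\kappa$ is unchanged.

The group $\mathrm{Ham}(S^2)$ acts transitively on oriented equators. The stabilizer is
connected and contains a loop generating $\pi_1\mathrm{Ham}(S^2)$. So there is a
fiberwise symplectic trivialization $N=\Sigma\times S^2$ in which the tori are
$\partial\Sigma\times C_0$. Write $\omega=\omega_0+d\mathsf H$, where $\mathsf H$ is a
one-form on $\Sigma$ with values in $C^\infty(S^2)$. Along the $i$-th boundary circle,
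$\mathsf H$ is a Hamiltonian which is constant on $C_0$, by the Lagrangian condition. Let
$f_i\in\mathcal G$ be its class and $\alpha_i=\rho_+(f_i)$. A constant section through a
point of $C_0$ has Maslov index $2\chi(\Sigma)$, so Stokes' theorem gives
$\kappa=\sum\alpha_i$.

Cut $\Sigma$ along arcs to obtain a disc. The restriction of $\mathsf H$ to the boundary
of this disc represents a product $p=f_1g_2g_3$, where $g_i$ is conjugate to $f_i$ and
factors are omitted if there are fewer boundary circles. The element $p$ is positive
(c.f. \cite{En}). Indeed, trivialize by radial parallel transport, which changes $p$ only
by conjugation. In polar coordinates $(r,t)$ we may then take $\mathsf H=H_{r,t}\,dt$ with
$H_{0,t}=0$, and $\omega^2>0$ means $\partial_rH>0$ for $r>0$.

For a pair of pants we have $g_3^{-1}=p^{-1}f_1g_2$, so Lemma \ref{lem:spec} gives
$$-\alpha_3\le\rho_+(g_3^{-1})\le\rho_+(p^{-1})+\rho_+(f_1)+\rho_+(g_2)
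<\alpha_1+\alpha_2+\tfrac h2 .$$
In the same way $-\alpha_2\le\rho_+(p^{-1}f_1)<\alpha_1$ for an annulus, and
$0=\rho_+(p^{-1}f_1)<\alpha_1$ for a disc.
\end{proof}

\section{Holomorphic curves in the complement of a torus fiber}\label{sec:curves}
From now on we fix $u$ as in Theorem \ref{thm:obs}, write $\ell_i$ for $\ell_i(u)$, and
let $\psi$ be a Hamiltonian diffeomorphism, supported away from the singular points, such
that $L=L(u)$ and $L'=\psi(L)$ are disjoint.

\subsection{The ruled surface}
Choose $\epsilon>0$ small, and let $\mathcal Y$ be the toric orbifold with polygon
$P\cap\{x\ge\epsilon\}$. It contains $L$, $L'$ and the support of $\psi$. Its singularities
are two points of type $\C^2/\pm1$. Let $M\to\mathcal Y$ be the minimal resolution. The toric
divisors of $M$ for the rays $b_1,\nu_0,\nu_+,b_2,\nu_-,b_3$ are denoted by
$$D_1,\ Z,\ E_+,\ D_2,\ E_-,\ D_3 ,$$
and have self-intersections $0,-s,-2,-1,-2,s-1$. The class $F=D_1=E_++2D_2+E_-$ is the fiber
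class of a ruling with section $Z$. Put $R=Z\cup E_+\cup E_-$. Fix a small neighborhood $U$
of $R$ on which $\psi$ is the identity, and a K\"ahler form on $M$ equal to $\omega$ outside
$U$. Let $\CJ$ be the space of compatible almost complex structures on $M$ which equal the
toric one on $U$. We measure areas with the form $\omega$ of $\mathcal Y$, so $E_\pm$ have
area zero and all other holomorphic curves have positive area.

Set $a=\ell_0-\epsilon$ and $h=\ell_3$. Then $a<h$, $\omega(F)=a+h<1$ and
$\omega(D_2)=(a+h)/2$. The group $H_2(M,L)$ has a basis of Maslov index two discs $\beta_D$
dual to the six divisors. Their areas $\lambda_D$, in the above order, are
$$\ell_1,\quad a,\quad \tfrac12(\ell_2+a),\quad \ell_2,\quad \tfrac12(\ell_2+h),\quad h .$$
The function $\Phi$ of \eqref{eq:Phi} is defined on $H_2(M,L)$, and
\begin{equation}\label{eq:Phi2}
\Phi(A)=\sum_{D\in\{D_1,D_2,E_+,E_-\}}(\lambda_D-h)\,A\cdot D .
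\end{equation}
The hypothesis $h<\ell_1<\ell_+$ makes \emph{all four coefficients positive} when $\epsilon$
is small. We note that
\begin{equation}\label{eq:signs}
\Phi(Z)>0,\quad \Phi(E_+)>0,\quad \Phi(E_-)=\Phi(F)=0,\quad \Phi(D_2)=-\tfrac12(h-a)<0 .
\end{equation}
If $A_y$ denotes the second component of $\partial A\in\Z^2$, then
\begin{equation}\label{eq:link}
A\cdot D_1-A\cdot(E_++2D_2+E_-)=A_y .
\end{equation}
All of this applies to $L'$ after transport by $\psi$.

\begin{lemma}\label{lem:ruling}
For $J\in\CJ$, the class $D_2$ is represented by an embedded $J$-sphere $D_2^J$. The manifold
$M$ is ruled by $J$-spheres of class $F$, with section $Z$ and a single singular fiber
$E_++2D_2^J+E_-$. Every irreducible $J$-curve other than $Z$ of area at most $a+h$ lies in a
fiber.
\end{lemma}
\begin{proof}
The class of $\omega$ is dual to $\frac m2F+(a+h)(Z+\frac12E_+)$. So an irreducible curve
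$C\not\subset R$ with $F\cdot C>0$ has area at least $m/2>a+h$.

The existence of $D_2^J$ is an open condition by automatic transversality, and holds for the
toric structure. To see that it is closed, consider a limit of such spheres. By
\eqref{eq:signs}, it has a simple component $C\not\subset R$ with $\Phi(C)<0$, and
\eqref{eq:Phi} gives $c_1(C)\ge1$. If $C^2\ge0$, the light cone lemma and the area bound
would make $C$ a multiple of $F$, so that $\Phi(C)=0$. By adjunction, $C$ is therefore an
embedded exceptional sphere, and it persists for nearby $J$. If its class were not $D_2$, it
would meet $D_2$, $E_\pm$ and hence $D_1$ non-negatively, contrary to \eqref{eq:Phi2}.

Now $F$ meets every $J$-curve non-negatively, which gives the last claim. There is a stable
curve of class $F$ through every point \cite{Mc1}. Either it is the singular fiber, or it is
disjoint from it. In the second case its components are orthogonal to $D_2$ and $E_\pm$, hence
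are multiples of $F$, and it is an embedded sphere.
\end{proof}

\subsection{Punctured curves}
Let $V$ be the preimage of a small disc around $u$, with $V$, $\psi(V)$ and $U$ disjoint. On a
smaller neighborhood $V_0$ we use the torus invariant cylindrical structure of \cite{DGI} on
$V_0\setminus L$, associated with the flat metric. The annuli on which $y$ and $\varphi$ are
constant are holomorphic for it. Let $\CJ(L)$ be the space of compatible structures on
$M\setminus L$ which equal this one on $V_0\setminus L$ and the toric one on $U$. Define
$\CJ(L')$ and $\CJ(L\cup L')$ in the same way, using $\psi$.

A punctured curve will mean a finite energy curve of genus zero. With $k$ punctures and free
asymptotic orbits, its index is $k-2+\mu$, and $\mu$ is even. By exactness, every curve with a
puncture on $L$ crosses the shell $\CO=V\setminus\overline{V_0}$, so transversality can be
achieved by perturbing $J$ in $\CO$ and $\psi(\CO)$. We use the compactness theorem of
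\cite{BEHWZ}, \cite{CM}, and call a limit building \emph{broken} if it has punctures. A plane
is \emph{standard} if its class is $\beta_Z$ or $\beta_{D_3}$; its asymptotic class is then
$\pm\nu_0$. A broken limit of spheres of class $F$ is \emph{standard} if its top level
consists of one standard plane of each kind.

Contracting $Z\cup E_+$ produces an orbifold point $\C^2/(\Z/m)$. Where a simple plane meets
$Z\cup E_+$, a small loop in the domain determines an element $g\in\Z/m$. The plane thus
becomes an \emph{orbi-plane}, with an orbifold point wherever $g\ne0$. If there are $r$ such
points, its index as an orbi-plane is
\begin{equation}\label{eq:orbind}
\mu^{de}-1+2r,\qquad \mu^{de}=\mu_{CW}-2\sum\iota(g)\in2\Z ,
\end{equation}
where $\iota(g)>0$ is the age. This follows from the index of ordinary planes by passing to the
desingularized bundle, as in \cite{CR} and \cite[Sections 3 and 10.1]{CP}. The ages of $\nu_0$
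and $\nu_+$ are $3/m$ and $(s+1)/m$, both less than one, and
\begin{equation}\label{eq:CW}
\mu_{CW}(A)=\mu(A)-2\big(1-\tfrac3m\big)A\cdot Z-2\big(1-\tfrac{s+1}m\big)A\cdot E_+ .
\end{equation}
This expression vanishes on $Z$ and $E_\pm$.

\begin{lemma}\label{lem:closed}
In a broken limit of spheres of class $F$ or $D_2$, all non-constant closed components lie in $R$.
\end{lemma}
\begin{proof}
Let $C$ be another closed component. Apply Lemma \ref{lem:ruling} to a structure in $\CJ$ which
agrees with the given one near $C$. It shows that $C$ lies in a complete fiber $F_C$, which is
holomorphic in the top level. In particular $\omega(C)\ge\omega(D_2)$, which settles the class
$D_2$. For the class $F$, the building has intersection number zero with $F_C$. So each component
is contained in $F_C$ or disjoint from it. Being connected, the building lies in $F_C$ and is not
broken.
\end{proof}

Suppose that spheres or planes $S_n$ converge to a broken building. Cut $S_n$ along the circles
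corresponding to the punctures of the top level. The pieces lying near the tori are not discs,
since closed geodesics are non-contractible. We call the pieces which are discs \emph{caps}. A
sphere has at least two caps and a plane has at least one. A cap converges to a plane with trees
of spheres attached, and we identify it with the relative class of this limit.

\begin{lemma}\label{lem:caps}
Let $J$ be in $\CJ(L)$ or $\CJ(L\cup L')$. Assume that all simple orbi-planes are regular, and that
every plane with $\mu>0$ meets $D_1$ and $D_2$ non-negatively (for planes on $L'$ this refers to
$\psi(D_i)$). Suppose that $S_n\cdot Z+S_n\cdot E_+\le1$ and that the non-constant closed
components of the limit lie in $R$. Then every cap $K$ satisfies
$$\omega(K)\ge h-(h-a)\,K\cdot Z,$$
with equality only if it converges to a standard plane. Consequently, limits of spheres of class
$D_2$ are unbroken, and broken limits of spheres of class $F$ are standard.
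\end{lemma}
\begin{proof}
The plane of $K$ is $Q\circ q$, where $Q$ is simple and $q$ is a polynomial of degree $d$. We claim
that $Q$ has at most one orbifold point. Let $z$ be a preimage under $q$ of an orbifold point with
element $g$. A small loop around $z$ is approximated by a loop which bounds a disc in $S_n$ close to
$Z\cup E_+$. For all $z$ except at most one, this disc misses $Z\cup E_+$. The local degree of $q$ at
such a $z$ is a multiple of the order of $g$, hence is at least three, because $m$ is odd. Two orbifold
points would therefore have at most $(2d+2)/3$ preimages. But two values of a polynomial of degree $d$
have at least $d+1$ preimages. This proves the claim.

Since the index \eqref{eq:orbind} is non-negative and $r\le1$, we get $\mu_{CW}(Q)>0$. The cap meets
$Z$ and $E_+$ non-negatively, so \eqref{eq:CW} gives $\mu(K)\ge\mu_{CW}(K)=d\,\mu_{CW}(Q)>0$. Thus
$\mu(K)\ge2$. Likewise $\mu(Q)>0$, so $\Phi(K)\ge0$ by \eqref{eq:Phi2} and \eqref{eq:signs}. The
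inequality now follows from \eqref{eq:Phi}.

In the case of equality, $\mu(K)=2$ and $\Phi(K)=0$. Then there are no components in $Z\cup E_+$, and
the plane has zero intersection with $D_1$, $D_2$ and $E_\pm$. So nothing is attached to it, and it is
standard because $K\cdot Z\in\{0,1\}$.

A cap of a sphere of class $D_2$ would have area at least $h>\omega(D_2)$. Two caps of a sphere of class
$F$ have total area at least $a+h=\omega(F)$, so both are standard and the top level has no other piece.
\end{proof}

\subsection{Persistence of the toric divisors}
The isotopy from $L$ to $L'$ may cross $D_1$ and $D_2$, so we cannot keep these divisors holomorphic. We
show that they nevertheless have holomorphic representatives which link $L$ in the same way.

\begin{definition}
A structure $J\in\CJ(L)$ is \emph{good} if there are embedded $J$-spheres in $M\setminus L$ which are
homologous in $M\setminus L$ to $D_1$ and to $D_2$.
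\end{definition}

\begin{prop}\label{prop:good}
Goodness is an open condition, and any $J\in\CJ(L)$ becomes good after an arbitrarily small perturbation
in $\CO$.
\end{prop}
\begin{proof}
Openness follows from automatic transversality. Let $J_0\in\CJ(L)$ be torus invariant and toric outside
$V$; it is good. Join it to $J_1=J$ by a path $J_t$ which is generic for $0<t<1$ and differs from $J$ only
in $\CO$ for $t$ near one. We show that $J_t$ is good for all $t<1$. Suppose not, and let $\tau\in(0,1)$ be
the first time at which it is not good.

We use two standard consequences of genericity (\cite{McS}, \cite{We}, \cite{OZ}). First, the parametrized
moduli spaces of simple punctured curves, of simple orbi-planes, and of pairs of these with different
images are regular. Second, a critical point is a condition of codimension two. The parametrized space of
simple planes of Maslov index $\mu>0$ has dimension $\mu$, so the planes with at least $\mu/2$ critical
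points, counted with multiplicity, are isolated in it. All the other planes are regular for the fixed
structure $J_t$, even with their asymptotic orbit constrained, by Wendl's criterion \cite[Theorem 1]{We}.

\emph{Step 1. A simple $J_\tau$-plane $Q$ with $\mu>0$ meets $D_1$ and $D_2$ non-negatively.}
This follows from positivity of intersections if $Q$ is a limit of $J_t$-planes with $t<\tau$. Otherwise
the function $t$ on the parametrized moduli space has a local minimum at $Q$, and we exclude this
(c.f. \cite{Sh}). There are no other critical points of $t$ nearby, so the minimum is strict. A slightly
higher level of $t$ then has a compact component close to $Q$. On this component the asymptotic orbit is a
real valued function, so it has a maximum. This contradicts regularity with the orbit constrained.

\emph{Step 2. At each time $t\le\tau$, limits of spheres of class $D_2$ are unbroken, and broken limits of
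spheres of class $F$ are standard.}
Suppose first that every punctured $J_t$-curve with $\mu>0$ meets $D_1$ and $D_2$ non-negatively, as is the
case for $t<\tau$. Such curves have $\Phi\ge0$ by \eqref{eq:Phi2}, while punctured curves with $\mu\le0$ have
$\Phi>0$ by \eqref{eq:Phi}. By Lemma \ref{lem:closed} and \eqref{eq:signs}, every component of a broken limit
has $\Phi\ge0$. This excludes the class $D_2$. For the class $F$, every component has $\Phi=0$. So there is no
component in $Z\cup E_+$, and the punctured components have $\mu\ge2$ and zero intersection with
$D_1,D_2,E_\pm$. Since $\mu(F)=4$ and there are two caps, the limit is standard.

In the remaining case $t=\tau$, and by Step 1 some simple $J_\tau$-curve with at least two punctures does not
persist to earlier times, hence is not regular. One parameter can compensate for a cokernel of dimension at
most one. So regularity of the moduli spaces of pairs implies that all simple $J_\tau$-orbi-planes are regular.
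Now Step 1 and Lemma \ref{lem:caps} give the assertion.

In particular, the spheres representing $D_2$ have an unbroken limit at $\tau$. By Lemma \ref{lem:ruling} it is
an embedded sphere, and it is homologous to $D_2$ in $M\setminus L$.

\emph{Step 3. The class $D_1$.}
Let $p_n$ be a point over $u-(0,e^{-n})$. For $J_0$, the closure of the orbit of $p_n$ under the complexified
rotation of $\theta$ is a holomorphic sphere homologous to $D_1$ in $M\setminus L$. Follow the $J_t$-sphere
through $p_n$ as $t$ increases. It cannot converge to the singular fiber, whose class in $H_2(M\setminus L)$ is
different by \eqref{eq:link}. Since $J_\tau$ is not good, it must therefore break at some time $t_n\le\tau$.
Choose a sphere $S_n$ just before this time, passing through $p_n$ and also through a point over the disc of
radius $e^{-2n}$ around $u$.

A subsequence of the $S_n$ converges to a broken building, which is standard by Step 2. Its lower levels consist
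of one lowest cylinder with two positive ends, and of trivial cylinders over orbits of class $\pm\nu_0$. The points
$p_n$ escape into the cylindrical end, but their height above the lowest point of $S_n$ tends to infinity. So they
approach the trivial cylinders, which lie over the horizontal directions $\pm(1,0)$ from $u$. But $p_n$ lies over
the direction $(0,-1)$. This contradiction completes the proof.
\end{proof}

\section{Disjoint tori and non-displaceability}\label{sec:obs}
\subsection{A ruling adapted to both tori}
\begin{prop}\label{prop:adapted}
There is $J\in\CJ$ whose ruling $\pi:M\to S^2$ has the following properties.
\begin{enumerate}
\item The tori $L$ and $L'$ are circle subbundles over disjoint embedded circles $\gamma$ and $\gamma'$, which
avoid the singular value. Each fiber over these circles is cut into a disc of area $a$ meeting $Z$ and a disc of
area $h$.
\item Let $\Delta$ be the disc bounded by $\gamma$ which avoids the singular value. The class of $D_1$ in
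$H_2(M\setminus L)$ is that of a fiber over $\Int\Delta$, and $\kappa(\Delta)=\ell_1$. The same holds for $\psi(D_1)$
and the disc $\Delta'$ bounded by $\gamma'$.
\end{enumerate}
\end{prop}
\begin{proof}
For $J_\infty\in\CJ(L\cup L')$, replace the cylindrical end at $L'$ by a neck of length $n$ closed off inside the
cotangent bundle, as in \cite{DGI}. This gives a sequence in $\CJ(L)$ which agrees with $J_\infty$ outside shrinking
neighborhoods of $L'$. There is a similar sequence in $\CJ(L')$. By Proposition \ref{prop:good} and the Baire theorem,
we can choose $J_\infty$ so that all members of both sequences are good, and so that all simple punctured curves and
orbi-planes are regular. A plane on $L$ avoids a neighborhood of $L'$, so it is holomorphic for a good structure, and
likewise for $L'$. Hence Lemma \ref{lem:caps} applies to $J_\infty$.

Now stretch both necks, and take a limit of the fibers through a point of $L$ and through a point of $L'$. Both limits
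are standard. We obtain four planes, two on each torus. They are simple limits of embedded fibers, so they are embedded
and pairwise disjoint.

The component of the moduli space containing any one of these planes is compact. Indeed, a limit building has no
non-constant closed component outside $R$. This follows as in Lemma \ref{lem:closed}, since the planes of a standard limit
have zero intersection with every complete fiber in the top level. By Lemma \ref{lem:caps}, a cap then carries all of the
area and converges to a standard plane, and the lower levels are trivial.

We now apply the following result of \cite[Section 5]{DGI}, whose proof is local along the planes (see also
\cite[Section 4]{CDR}). Let $\CM$ be a compact connected moduli space of embedded planes of Maslov index two with primitive
asymptotic class. Then each geodesic in this class is the limit of exactly one plane of $\CM$, and the planes foliate an
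embedded $S^1\times\R^2$. After a small perturbation supported arbitrarily close to the torus, they are symplectic and agree
with trivial half-cylinders near the torus.

Our four families are pairwise disjoint, as intersection numbers between different families are constant. After the
perturbation, the two families on $L$ fit together along $L$ to form a smooth circle of embedded symplectic spheres of class
$F$, which foliate a hypersurface. The same is true for $L'$. Choose $J\in\CJ$ making all these spheres holomorphic. They are
fibers of its ruling, which proves (1).

For (2), take a good structure from our sequence for which all the unperturbed planes on $L$ are holomorphic. Its spheres $S_1$
and $S_2$, representing $D_1$ and $D_2$, have zero intersection with standard planes and so avoid them. If the perturbation is
made close enough to $L$, they avoid $\pi^{-1}(\gamma)$. The sphere $S_2$ meets $E_+$, so it lies over the complement of
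$\Delta$. Let $A$ be a section over $\Delta$ with boundary on $L$. Then $A\cdot D_2=A\cdot E_\pm=0$, and \eqref{eq:link} gives
$A\cdot D_1=A_y=\pm1$. So $S_1$ lies in $\pi^{-1}(\Delta)$, where it is homologous to a fiber, and the sign is positive. By
\eqref{eq:Phi2}, $\kappa(\Delta)=(\ell_1-h)+h=\ell_1$. The argument for $L'$ is the same.
\end{proof}

\subsection{The double cover}
\begin{proof}[Proof of Theorem \ref{thm:obs}]
Both $\Delta$ and $\Delta'$ avoid the singular value, so they are nested or disjoint. If they were nested, the annulus between
$\gamma$ and $\gamma'$ would have $\kappa=0$, contrary to Proposition \ref{prop:kappa}. Thus $\Delta'$ lies in the disc
$\Sigma=S^2\setminus\Int\Delta$.

Let $\widehat\Sigma\to\Sigma$ be the double cover branched at the singular value, and pull it back by $\pi$ away from the singular
fiber. The multiplicities in that fiber show that the monodromy is trivial around $D_2^J$ and non-trivial around $E_\pm$. So the
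cover extends to an unbranched orbifold cover $\widehat N$ of the part of $\mathcal Y$ over $\Sigma$, modeled on $\C^2\to\C^2/\pm1$
at the two singular points. It is a smooth manifold, and $\omega$ and $J$ lift to it. Since $D_2^J$ and $Z$ are transverse to $E_\pm$,
their preimages are smooth. The preimage of $D_2^J$ is an embedded sphere of self-intersection zero. Its holomorphic deformations
foliate a neighborhood, and they are the lifted fibers by positivity of intersections. Hence $\widehat N\to\widehat\Sigma$ is a smooth
sphere bundle as in Section \ref{sec:fib}, with the lift of $Z$ as its section.

Choose a section of $\widehat N$ with boundary on the lift of $L$, avoiding the two points over the singularities. Its image is a class
$A\in H_2(M,L)$ with the same area, Maslov index and intersection number with $Z$. We have $A\cdot E_\pm=0$, and Proposition
\ref{prop:adapted}(2) gives $A\cdot D_1=0$. The boundary of $A$ covers $\gamma$ twice, with the orientation opposite to that of
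$\partial\Delta$, so $A_y=-2$. By \eqref{eq:link}, $A\cdot D_2=1$. Therefore
$$\kappa(\widehat\Sigma)=(\ell_2-h)+h=\ell_2 .$$
The preimage of $\Delta'$ consists of two discs, each with $\kappa=\ell_1$. Their complement in $\widehat\Sigma$ is a pair of pants, and
Proposition \ref{prop:kappa} gives
$$\ell_2-2\ell_1>-\tfrac h2=-\tfrac12\ell_3 . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Propositions \ref{prop:F}, \ref{prop:vanish} and \ref{prop:disp}, it remains to show that the fibers over $\CT\setminus\CE$ are
non-displaceable. By Theorem \ref{thm:obs}, we need only check that $y>1-x$ there. On $\CT$ we have $8y\ge(2m-1)x+1$, so it is enough that
$x>7/(2m+7)$. For $m\ge7$ this holds on all of $\CT$, where $x>\frac13$. For $m=5$, a point of $\CT$ with $x\le\frac7{17}$ satisfies
$3x-2y\le(3x-1)/4\le x/7$, and so lies in $\CE$.
\end{proof}

\section{Examples}
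\subsection{The plane $\BP(1,2,7)$}
Here $\CE$ is empty. The non-displaceable fibers are those over the interior points of $P$ which lie in the closed quadrilateral with vertices
$$(0,0),\quad(\tfrac13,\tfrac23),\quad(\tfrac12,\tfrac{15}{16}),\quad(\tfrac12,\tfrac32),$$
or on the segment from $(\frac12,\frac32)$ to $(1,\frac72)$. Orbi-discs detect the segment and the part of the quadrilateral with $y\ge2x$. Thus
the orbi-disc criterion is sharp for $x\le\frac13$ and for $x>\frac12$, and fails on every vertical line in between.

\subsection{The plane $\BP(1,2,5)$}
For $x\le\frac12$, the vertical probe and Floer theory leave the wedge $\frac54x\le y<\frac32x$. For $\frac7{17}<x\le\frac12$, a fiber in this wedge is
displaceable if and only if $8y<9x+1$. For $x\le\frac7{17}$, the fibers with $y<\frac{10}7x$ are displaceable, and Theorem \ref{thm:obs} shows that the
remaining ones are non-displaceable when $x+y>1$. We do not know the answer for the rest of the wedge, where the coefficient of $D_1$ in \eqref{eq:Phi2}
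is no longer positive.

\end{document}
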